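# The mesonic chiral Lagrangian at order $p^{10}$ and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct a minimal basis of the nonanomalous mesonic chiral Lagrangian at every order, with all external fields, for a general number of flavours $N_f$ and a general space-time dimension. For four dimensions we derive a closed formula for the number of terms, including the anomalous ones, and we prove the conjecture on which earlier Hilbert series counts rest. At order $p^{10}$ the basis has 51523 monomials. In four dimensions 49702 remain independent, and there are 40600 anomalous terms. The number of nonanomalous contact terms is 94 for general $N_f$, 91 for $N_f=3$ and 89 for $N_f=2$. For general $N_f$ the number of terms at order $p^{2n}$ grows as $n^{-3}(4+\sqrt{17})^{2n}$.

## 1 Introduction

Chiral perturbation theory (ChPT) [1,2] describes the lightest pseudoscalar mesons in an expansion in a momentum $p$. Each order needs its own Lagrangian
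$$\mathcal L_{2n}=\sum_i c_i^{(2n)}\mathcal O_i^{(2n)},$$
with low-energy constants $c_i^{(2n)}$ and a complete, independent set of monomials $\mathcal O_i^{(2n)}$. In the nonanomalous sector, order $p^4$ was obtained in [2] and order $p^6$ in [3]. Bijnens, Hermansson-Truedsson and Wang [4] reached order $p^8$. For general $N_f$ they reduced 9740 monomials to 1862 by Gaussian elimination, and 22 of these are contact terms. The anomalous Lagrangian is also known through $p^8$ [5], as are bases for all $C$ and $P$ eigenvalues with $N_f=2,3$ [6].

Two kinds of result go further. Dai, Low, Mehen and Mohapatra [7] found a basis at order $p^{10}$ in general dimension, without external fields. Gráf, Henning, Lu, Melia and Murayama [8] counted terms with external fields through $p^{16}$ for fixed small $N_f$, using the Hilbert series of [9]. That count gives no monomials and does not separate the contact terms. It also assumes that a correction $\Delta H$ vanishes beyond order $p^4$, which is stated as a conjecture in [8].

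In this paper we treat all orders, with all external fields. There are four results.

1. We give an explicit minimal basis of the nonanomalous Lagrangian, and of its contact terms, for general $N_f$ and general dimension. No system of relations has to be solved.
2. We prove the conjecture on $\Delta H$.
3. We give a closed formula for the number of terms in four dimensions for general $N_f$, and its asymptotic form.
4. We evaluate this formula at order $p^{10}$, and count the contact terms at that order for general $N_f$ and for $N_f=2,3$.

Through $p^8$ the basis is also minimal in four dimensions. At higher orders it is complete there, but subject to Schouten identities. We determine how many of these are independent, but do not choose which monomials they remove.

The closest earlier construction is that of Müller [10], for single traces of one gauge field and one matrix scalar. Removing contractions within a factor, and labelling terms by graphs, are ideas we take from that work. Its treatment of the Bianchi identity needs the cyclic order of a single trace, and its general independence proof excludes trace reversal. ChPT requires both products of traces and charge conjugation, so we treat these steps differently.

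Section 2 describes the building blocks and section 3 constructs the basis. The numbers of terms are in section 4 and their growth in section 5. All numbers were worked out by hand, with intermediate values recorded in the appendices.

## 2 Building blocks for chiral Lagrangians

### 2.1 Chiral building blocks

We use the notation of [4]. The external fields are $\chi=2B(s+ip)$ and the traceless fields $\ell_\mu=v_\mu-a_\mu$ and $r_\mu=v_\mu+a_\mu$, with field strengths $F_L$ and $F_R$. With $u$ the Goldstone matrix, the building blocks are
$$u_\mu=i\left[u^\dagger(\partial_\mu-ir_\mu)u-u(\partial_\mu-i\ell_\mu)u^\dagger\right],$$
$$\chi_\pm=u^\dagger\chi u^\dagger\pm u\chi^\dagger u,\qquad f_\pm^{\mu\nu}=uF_L^{\mu\nu}u^\dagger\pm u^\dagger F_R^{\mu\nu}u .$$
The covariant derivative $\nabla_\mu$ and $u_\mu$ are of order $p$, and the other blocks are of order $p^2$. Flavour traces are written $\langle X\rangle$.

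Charge conjugation $C$ transposes each block, with a minus sign for $f_+$. Intrinsic parity changes the sign of $u_\mu$, $\chi_-$ and $f_-$. Counting is insensitive to the signature, so we take the Lorentz group to be $O(d)$, with vector representation $V$. Nonanomalous terms are scalars of even intrinsic parity. Anomalous terms are pseudoscalars of odd intrinsic parity. Both must be $C$-even.

As in [3,4], we identify terms that differ by the divergence of a chirally invariant current or by the lowest-order equation of motion. Minimal always means linearly independent after these identifications.

### 2.2 Solving the equation of motion

The blocks satisfy an identity and the equation of motion,
$$f_{-\mu\nu}=\nabla_\nu u_\mu-\nabla_\mu u_\nu,\qquad \chi_--\frac1{N_f}\langle\chi_-\rangle=-2i\nabla^\mu u_\mu. \tag{1}$$
These are usually used to remove derivatives of $u_\mu$. We use them to remove $f_-$ and the traceless part of $\chi_-$ instead. What remains is
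$$u_\mu,\qquad f_{+\mu\nu},\qquad \chi_+,\qquad \langle\chi_-\rangle. \tag{2}$$
We call these blocks and their covariant derivatives *letters*.

A local chiral transformation sets $u=1$. The equation of motion then only fixes the traceless part of the source $p$. The fields $a_\mu$, $v_\mu$, $s$ and $\langle p\rangle$ are unconstrained. Up to constants, the parts of (2) linear in them are $a_\mu$, $\partial_\mu v_\nu-\partial_\nu v_\mu$, $s$ and $\langle p\rangle$.

The linear parts of the letters obey only three kinds of relation: derivatives commute, $f_+$ is antisymmetric, and the Bianchi identity holds. Each is true for the full letters up to products of two or more letters. Hence *a term with $k$ letters is determined by its part with $k$ fields, up to terms with more letters*. At order $p^{2n}$ we have $k\le 2n$.

### 2.3 General $N_f$ and general $d$

We need two classical facts.

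* $O(d)$ invariants of vectors are polynomials in scalar products. The relations among these are generated by the $(d+1)\times(d+1)$ minors of the Gram matrix [11].
* $SU(N_f)$ invariants of matrices are spanned by products of traces. In degree at most $N_f$, the only relations are cyclicity and the vanishing trace of a traceless matrix [12].

At order $p^{2n}$, *general $d$* means $d\ge n$ and *general $N_f$* means $N_f\ge 2n$. There are then no Schouten or Cayley-Hamilton relations.

## 3 Constructing the chiral Lagrangian

Sections 3.1–3.3 concern the nonanomalous sector for general $N_f$ and $d$.

### 3.1 Partial integration

A nonzero contraction of two indices within one letter involves a derivative. We commute this derivative to the outside and integrate by parts. Up to terms with more letters, the number of such contractions drops by one. Terms in which all contractions join different letters therefore span the Lagrangian.

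Now consider a Feynman vertex with $k$ legs, momenta $p_i$, and polarisations $e_i$ on the vector legs. The terms we have kept give polynomials in
$$p_i\cdot p_j\ \ (i<j),\qquad e_i\cdot p_j\ \ (i\ne j),\qquad e_i\cdot e_j\ \ (i<j). \tag{3}$$
Momentum conservation expresses $p_i^2$ and $e_i\cdot p_i$ through (3). The variables (3) thus span the scalar products of the unconstrained vectors $p_1,\dots,p_{k-1}$ and $e_i$, apart from the $e_i^2$, which never occur. They are equal in number to those products, so they form a basis.

It follows that monomials of degree at most $d$ in (3) are linearly independent on $\sum_ip_i=0$. This is where the choice (2) matters, since it leaves every leg off shell. The set (3) is also preserved by all permutations of the legs, so it suits any product of traces.

### 3.2 Graphs and the Bianchi identity

A *graph* $G$ consists of the following data.

* It has vertices of types $u$, $f$, $\chi_+$ and $\langle\chi_-\rangle$. Their numbers are $n_u,n_f,n_+,n_-$, with $n_u+n_-$ even.
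* The vertices of the first three types are partitioned into cyclically ordered sets, the traces. No $u$ or $f$ is alone in its trace.
* There are $e$ edges, each joining two different vertices. Multiple edges are allowed.
* Each $u$-vertex has one marked half-edge, and each $f$-vertex has at least two half-edges.

Edges are Lorentz contractions, and the mark is the index of $u_\mu$. All other half-edges at $u$, $\chi_+$ and $\langle\chi_-\rangle$ are symmetrised covariant derivatives. The order of $G$ is $p^{2n}$ with $n=e+n_++n_-$.

At an $f$-vertex with set of half-edges $E$, the graph does not specify which two indices belong to $f_+$. For $a\neq b$ in $E$ let
$$X_{ba}=\nabla_{(\cdots)}f_{+\mu_b\mu_a},\qquad T_a=\partial_{\cdots}v_{\mu_a},$$
where the derivatives carry the remaining indices in $E$. The linear part of $X_{ba}$ is $2(T_a-T_b)$. The letters at this vertex are thus identified with the space $\mathbb C^E_0$ of vectors in $\mathbb C^E$ whose components sum to zero. This solves both the antisymmetry and the Bianchi identity. The operators belonging to $G$ are described by
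$$U_G=\bigotimes_{f\text{-vertices }i}\mathbb C_0^{E_i}.$$

An isomorphism of graphs is a sign $\epsilon=\pm1$ together with a bijection of vertices and half-edges. The bijection must preserve types, incidence, edges, marks and traces. It preserves all cyclic orders if $\epsilon=1$ and reverses all of them if $\epsilon=-1$. The second case implements $C$.

An automorphism $\gamma$ acts on $U_G$ by permuting half-edges and multiplying by $\epsilon(\gamma)^{n_f}$. Let $L_G$ be the quotient of $U_G$ by the span of all $x-\gamma x$. Its dimension is the group average of the character,
$$m(G)=\frac1{|\mathrm{Aut}\,G|}\sum_{\gamma\in \mathrm{Aut}\,G}\epsilon(\gamma)^{n_f}\prod_{c}\left(\mathrm{fix}_c(\gamma^{|c|})-1\right). \tag{4}$$
Here $c$ runs over the cycles of $\gamma$ on the $f$-vertices, and $\mathrm{fix}_c$ counts the fixed half-edges at one vertex of $c$.

### 3.3 The minimal basis

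Choose a half-edge $b_i$ at each $f$-vertex $i$ of $G$. For $j=1,\dots,m(G)$, let $O_{G,j}$ be the operator of $G$ that has at vertex $i$ the letter
$$\sum_{a\in E_i,\ a\ne b_i}w_{i,a,j}\,X_{b_ia}. \tag{5}$$
Any generic real weights will do. For a definite choice, take the $w_{i,a,j}$ to be square roots of distinct primes. The monomials
$$\mathcal O_{G,j}=i^{\,n_f+n_-}\left(O_{G,j}+C\,O_{G,j}\right) \tag{6}$$
are hermitian and $C$-even.

**Theorem 1.** *For every $n\geq1$, and for general $N_f$ and $d$, the monomials (6) are a minimal basis of the nonanomalous Lagrangian $\mathcal L_{2n}$. Here $G$ runs over the isomorphism classes of graphs of order $p^{2n}$, and $1\le j\le m(G)$.*

*Proof.* We first show that the $m(G)$ product vectors defined by (5) give a basis of $L_G$. In a rational basis of $L_G$, their determinant is a polynomial in the weights with rational coefficients. It is not identically zero, because product vectors span $U_G$. It has degree at most one in each weight. Its value is therefore a nontrivial rational combination of square roots of distinct squarefree integers, and so is nonzero.

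Next, by sections 2.2 and 3.1, a $C$-even term with $k$ letters is equivalent to $C$-even parts of elements of the spaces $U_G$, plus terms with more letters. Up to terms with more letters, $x$ and $\gamma x$ have the same $C$-even part. Only the class in $L_G$ matters, and descending induction on $k$ proves completeness.

Finally, suppose that a nontrivial combination of the monomials (6) is a total derivative. Let $k$ be the smallest number of vertices occurring in it. Its Feynman vertices with $k$ legs then vanish on $\sum_ip_i=0$.

Expand every $f$-letter in the $T_a$, which amounts to marking one half-edge at every $f$-vertex. The Feynman vertex of such a fully marked graph is a sum over labellings of its vertices. Each summand is a product of traces times a monomial in (3), and it determines the marked graph. By sections 2.3 and 3.1, different such products are linearly independent.

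Fully marked graphs are therefore independent, apart from isomorphisms with $\epsilon=1$. Their $C$-even combinations form the direct sum, over $G$, of the quotients of $\bigotimes_i\mathbb C^{E_i}$ by the span of all $x-\gamma x$. Averaging over $\mathrm{Aut}\,G$ identifies each quotient with a space of invariant vectors, so $L_G$ embeds in it. All coefficients of graphs with $k$ vertices must then vanish, a contradiction. ∎

The weights only serve to make the rule uniform. A graph without $f$-vertices gives exactly one monomial. For a graph without symmetry one can take all products of single letters $X_{b_ia}$. Any other basis of $L_G$ is equally good, and $\dim U_G\le16$ at order $p^{10}$.

At order $p^4$ the rule gives the expected 13 monomials:
$$\begin{gathered}
\langle u_\mu u^\mu u_\nu u^\nu\rangle,\quad \langle u_\mu u_\nu u^\mu u^\nu\rangle,\quad \langle u_\mu u^\mu\rangle^2,\quad \langle u_\mu u_\nu\rangle\langle u^\mu u^\nu\rangle,\\
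\langle\nabla_\mu u_\nu\nabla^\mu u^\nu\rangle,\quad \langle\nabla_\mu u_\nu\nabla^\nu u^\mu\rangle,\quad i\langle f_{+\mu\nu}u^\mu u^\nu\rangle,\quad \langle f_{+\mu\nu}f_+^{\mu\nu}\rangle,\\
\langle u_\mu u^\mu\chi_+\rangle,\quad\langle u_\mu u^\mu\rangle\langle\chi_+\rangle,\quad\langle\chi_+^2\rangle,\quad\langle\chi_+\rangle^2,\quad\langle\chi_-\rangle^2 .
\end{gathered}$$

As an example at order $p^{10}$, take one trace in which an $f$ is joined to the marks of five $u$'s. The only nontrivial automorphism is a reflection, and (4) gives $m=(4-0)/2=2$. One may choose
$$i\langle\nabla_{(\alpha}\nabla_\gamma\nabla_{\kappa)}f_{+\beta\delta}\,u^\alpha u^\beta u^\gamma u^\delta u^\kappa\rangle,\qquad i\langle\nabla_{(\beta}\nabla_\gamma\nabla_{\delta)}f_{+\alpha\kappa}\,u^\alpha u^\beta u^\gamma u^\delta u^\kappa\rangle .$$

### 3.4 Dependences among the partial-integration relations

In this subsection $N_f$ is arbitrary. The divergence maps antisymmetric tensor operators of rank $q$ to those of rank $q-1$, and it squares to zero. We call chiral order plus $q$ the *degree*. The Lagrangian is the homology of this complex at $q=0$.

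The Hilbert series of [8,9] computes the Euler characteristic of the complex. The correction $\Delta H$ comes from homology at $q\ge1$. The argument below that this homology vanishes is a relative of the covariant Poincaré lemma, reviewed in [13].

With commuting derivatives, the letters of one type form a module over $\mathcal R=\mathbb C[\partial_1,\dots,\partial_d]$. Let $\mathfrak m\subset\mathcal R$ consist of the polynomials without constant term. Apart from flavour factors, three kinds of module occur here or in [8,9]:

* free modules, for unconstrained fields;
* $\mathcal F$, for a field strength;
* $\mathcal P=\mathfrak m/(\partial^2)$, for the derivatives of an on-shell Goldstone boson.

With $\mathcal S=\mathcal R/(\partial^2)$, there are degree-preserving exact sequences
$$0\to\mathcal F\to\mathcal R\otimes V\to\mathfrak m\to0,\qquad 0\to\mathfrak m\to\mathcal R\to\mathbb C\to0,\qquad 0\to\mathcal P\to\mathcal S\to\mathbb C\to0. \tag{7}$$
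The first says that the gauge invariant combinations of derivatives of $v_\mu$ are the derivatives of its field strength.

Derivatives act on a tensor product $X$ by the Leibniz rule. The divergence complex is then the Koszul complex $X\otimes\Lambda^qV$. We denote its homology by $H_q(X)$.

**Theorem 2.** *Let $d=4$, and let $X$ be a tensor product of free modules and copies of $\mathcal F$ and $\mathcal P$. For $q\ge1$, $H_q(X)$ has no $SO(4)$ invariants of degree greater than four. Hence $\Delta H$ vanishes beyond order $p^4$, whether or not $C$ and $P$ are imposed.*

*Proof.* For any $X$, the module $\mathcal R\otimes X$ is free on $1\otimes X$. This follows because the Leibniz rule is triangular in the degree of the first factor. A free factor therefore removes all homology with $q\geq 1$. Tensoring the first two sequences in (7) with $X$ then gives
$$H_q(\mathcal F\otimes X)\cong H_{q+1}(\mathfrak m\otimes X)\cong H_{q+2}(X),\qquad q\ge1. \tag{8}$$

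It remains to treat powers of $\mathcal P$. We prove the claim for all $\mathcal P^{\otimes a}\otimes\mathcal S^{\otimes b}$. The third sequence in (7) gives an exact sequence
$$H_{q+1}(X)\to H_q(\mathcal P\otimes X)\to H_q(\mathcal S\otimes X).$$
Induction on $a$ reduces the claim to $a=0$. If also $b=0$, the homology is $\Lambda^qV$, in degree $q\le4$.

For $b\ge1$, work in $\mathbb C[p_1,\dots,p_b]$. The $p_i^2$ form a regular sequence, and so do the components of $\sum_ip_i$. We may therefore impose momentum conservation first. Then $H_q(\mathcal S^{\otimes b})$ is the Koszul homology of the single element $(p_1+\dots+p_{b-1})^2$ on the integral domain $\mathcal S^{\otimes(b-1)}$.

For $b\ge3$ this element is nonzero, so there is no homology with $q\ge1$. For $b=1,2$ it vanishes, and $H_1$ is $\mathbb C$ or $\mathcal S$ with the degree shifted by two. The only invariants of $\mathcal S$ are constants, so invariants occur only in degree two.

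Symmetrising identical fields and taking flavour invariants are exact operations. They do not affect the conclusion. ∎

We use two consequences.

First, the letters (2) involve only free modules and $\mathcal F$. In any dimension, (8) shows that the only higher homology is $H_q(\mathcal F^{\otimes j})=\Lambda^{q+2j}V$. This has no $O(d)$ invariants. For $d=4$ it contains two pseudoscalars: the one with $j=0$ has even intrinsic parity, and the one with $j=1$ is not a flavour singlet. Neither contributes to our two sectors. Filtering by the number of letters carries this vanishing over to covariant derivatives. The Euler characteristic is thus the exact number of terms at every order.

Second, the kernel of $H_0(\mathcal F\otimes X)\to H_0(\mathcal R\otimes V\otimes X)$ is $H_2(X)$. Apply this to each field strength in turn. Beyond order $p^4$, a term whose lowest Feynman vertex vanishes on $\sum_ip_i=0$ is then equivalent to terms with more letters. Counting terms is therefore the same as counting gauge invariant vertices, also for $d=4$ and fixed $N_f$.

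### 3.5 Contact terms

Contact terms are built from $F_L$, $F_R$, $\chi$ and $\chi^\dagger$, whose underlying fields are unconstrained. The proof of theorem 1 applies with these four types of vertex. Left and right indices must now match along each trace. Isomorphisms may include $P$ as well as $C$, and monomials are summed over both. This gives a minimal basis of nonanomalous contact terms at every order, for general $N_f$ and $d$.

Independent contact terms stay independent in the full Lagrangian. To see this, take a nonzero lowest vertex of a contact term. It has at least two legs, so it is nonzero at some point with all $p_i^2\ne0$. By (1), the transverse part of $a_\mu$ then determines $f_-$, and its longitudinal part determines the traceless part of $\chi_-$. These can be chosen independently, so the vertex is still nonzero after (1) is used.

## 4 The number of terms

### 4.1 All orders

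Let $t$ count the chiral order, let $\sigma=\pm1$ weight intrinsic parity, and let $g\in O(d)$. Put
$$x=t\,\mathrm{tr}\,g,\qquad D=\det(1-tg).$$
A subscript $k$ denotes the substitution $(t,g,\sigma)\to(t^k,g^k,\sigma^k)$.

The letters of types $u$, $\chi_+$ and $\langle\chi_-\rangle$ have characters $\sigma x/D$, $t^2/D$ and $\sigma t^2/D$. By (7), those of type $f$ have character $\phi=1-(1-x)/D$. The total character of the matrix letters, without and with the sign from $C$, is
$$z=\frac{\sigma x+t^2}{D}+\phi,\qquad y=\frac{\sigma x+t^2}{D}-\phi .$$

For general $N_f$, the invariants are freely generated by cyclic words. We count them by Pólya's method, as is done in large-$N$ gauge theory [14]. Products of cyclic words have character $\prod_k(1-z_k)^{-1}$. We must remove the generators $\langle u_\mu\rangle$ and $\langle f_+\rangle$ and add $\langle\chi_-\rangle$, each with its derivatives. This changes the character of the generators by
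$$w=-z+(1+\sigma)\frac{t^2}{D}.$$
The character of all flavour invariants is therefore
$$Z_\sigma=\prod_{k\ge1}\frac{e^{w_k/k}}{1-z_k}=\prod_{k\ge1}\frac{D_k\,e^{w_k/k}}{1-(1+\sigma^k)x_k-t^{2k}} . \tag{9}$$

The trace of $C$ on cyclic words is an average over the reflections of a polygon. It equals $yz_2^j$ for length $2j+1$ and $\frac12(y^2z_2^{j-1}+z_2^j)$ for length $2j$. Summing, and correcting the one-letter words as before, gives
$$Q=\frac{y^2}{2}+\frac{(1+y)^2z_2}{2(1-z_2)}+(1+\sigma)\frac{t^2}{D}. \tag{10}$$
Since $C^2=1$, the character of all flavour invariants with $C$ inserted is
$$Z^C_\sigma=\left[(Z_\sigma)_2\right]^{1/2}\exp\sum_{k\text{ odd}}\frac{Q_k}{k}. \tag{11}$$

The alternating sum over antisymmetric tensors multiplies these characters by $D$. Section 3.4 and character orthogonality now give the result.

**Theorem 3.** *For general $N_f$ and every $n\geq1$, the numbers of nonanomalous and anomalous terms in four dimensions are, respectively,*
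$$\begin{aligned}
N^+_{2n}&=[t^{2n}]\ \frac14\sum_{\sigma=\pm1}\int_{O(4)}dg\;D\,(Z_\sigma+Z^C_\sigma),\\
N^-_{2n}&=[t^{2n}]\ \frac14\sum_{\sigma=\pm1}\int_{O(4)}dg\;\sigma\det g\;D\,(Z_\sigma+Z^C_\sigma).
\end{aligned} \tag{12}$$
*With $O(d)$ for general $d$ in place of $O(4)$, the first line counts the monomials (6).*

Here $dg$ is normalised Haar measure and $[t^{2n}]$ extracts a coefficient. The Wess-Zumino-Witten term is not chirally invariant and is not counted.

### 4.2 Order $p^{10}$

Appendix A evaluates (12), and appendix B counts the contact terms at order $p^{10}$. The results are in table 1. Through $p^8$, our evaluation of (12) reproduces the totals of [2–5], including 1862 and 999.

| | Nonanomalous, general $d$ | Nonanomalous, $d=4$ | Anomalous, $d=4$ | Contact, $N_f$ | Contact, $N_f=3$ | Contact, $N_f=2$ |
|---|---|---|---|---|---|---|
| $p^2$ | 2 | 2 | 0 | 0 | 0 | 0 |
| $p^4$ | 13 | 13 | 0 | 2 | 2 | 3 |
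| $p^6$ | 115 | 115 | 24 | 3 | 4 | 4 |
| $p^8$ | 1862 | 1862 | 999 | 22 | 21 | 23 |
| $p^{10}$ | **51523** | **49702** | **40600** | **94** | **91** | **89** |

*Table 1: Total numbers of terms for general $N_f$, and numbers of nonanomalous contact terms in four dimensions. The contact entries through $p^8$ are quoted from [4].*

At order $p^{10}$ there are exactly 1821 independent Schouten relations among the monomials (6). Seven of them relate contact terms only. Apart from contact terms, the four-dimensional nonanomalous Lagrangian has $49702-94=49608$ low-energy constants.

## 5 Growth with the chiral order

As an application of (12) we find the behaviour at large $n$. Let $\lambda=4+\sqrt{17}$ and $\rho=1/\lambda$, so that $1-8\rho-\rho^2=0$.

For $|t|<\sqrt\rho$ and $k\ge2$, the denominators in (9) cannot vanish, because $8|t|^2+|t|^4<1$. The products and sums in (9) and (11) converge on every smaller disc, uniformly in $g$. Thus $Z_-$ and $Z_\pm^C$ are analytic there, and
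$$DZ_+=\frac{K(t,g)}{1-2t\,\mathrm{tr}\,g-t^2}$$
with $K$ analytic there.

A pole reaches $|t|=\rho$ only at $g=\pm1$. Everything outside neighbourhoods of these two points is exponentially smaller than $\lambda^{2n}$. The two neighbourhoods contribute equally to even powers of $t$, and they contribute equally to $N^+_{2n}$ and $N^-_{2n}$.

Near $g=1$, put $\xi=\mathrm{tr}\,g$ and $\Lambda=\xi+\sqrt{\xi^2+1}$. The pole contributes
$$\frac{K(1/\Lambda,g)\,\Lambda^{2n+1}}{2\sqrt{\xi^2+1}}$$
to the coefficient of $t^{2n}$. In terms of the two rotation angles,
$$\log\Lambda=\log\lambda-\frac{\theta_1^2+\theta_2^2}{\sqrt{17}}+O(\theta^4).$$
The Weyl measure on this component of $O(4)$ is
$$\frac{(2\cos\theta_1-2\cos\theta_2)^2}{32\pi^2}\,d\theta_1d\theta_2 .$$
We apply Laplace's method, using $\int(\theta_1^2-\theta_2^2)^2e^{-a|\theta|^2}d^2\theta=\pi/a^3$. This gives
$$N^\pm_{2n}=\frac{17\,\lambda\,K_0}{1024\,\pi}\;\frac{(4+\sqrt{17})^{2n}}{n^3}\,\bigl(1+O(1/n)\bigr). \tag{13}$$
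The constant $K_0=K(\rho,1)$ is
$$K_0=(1-\rho)^8e^{\omega(\rho)}\prod_{k\ge2}\frac{(1-\rho^k)^4\,e^{\omega(\rho^k)/k}}{1-8\rho^k-\rho^{2k}}\approx0.141,\qquad \omega(t)=\frac{1-8t+t^2}{(1-t)^4}-1 .$$

The ratio between successive orders tends to $33+8\sqrt{17}\approx66$, and the two sectors become equally large. This exponential growth is a feature of general $N_f$. For a fixed field content the growth is subexponential, see [15].

## 6 Conclusions

Using the equation of motion to eliminate the traceless part of $\chi_-$ leaves only unconstrained fields. The Lagrangian then splits into small blocks labelled by graphs without self-contractions. This gives the basis (6) at every order.

In four dimensions, the number of terms for general $N_f$ is (12), with asymptotic form (13). Table 1 extends the known numbers to order $p^{10}$. Theorem 2 also removes the conjectural step from the fixed-$N_f$ counts of [8].

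We have not solved the Schouten or Cayley-Hamilton relations explicitly. A minimal list of monomials for $d=4$ beyond $p^8$, or for $N_f=2,3$, still requires imposing them on the complete set (6).

## A Evaluation of the integrals

Table 2 lists the averages needed in (12).

| Average over | Integrand | $t^2$ | $t^4$ | $t^6$ | $t^8$ | $t^{10}$ |
|---|---|---|---|---|---|---|
| $O(d)$, general $d$ | $DZ_+$ | 3 | 19 | 246 | 5649 | 189333 |
| | $DZ_-$ | 1 | 7 | 28 | 177 | 1043 |
| | $DZ^C_+$ | 3 | 15 | 110 | 945 | 8797 |
| | $DZ^C_-$ | 1 | 11 | 76 | 677 | 6919 |
| $\det g=-1$ in $O(4)$ | $DZ_+$ | 3 | 16 | 131 | 1373 | 16940 |
| | $DZ_-$ | 1 | 4 | 23 | 131 | 724 |
| | $DZ^C_+$ | 3 | 12 | 103 | 903 | 8710 |
| | $DZ^C_-$ | 1 | 8 | 55 | 401 | 3094 |

*Table 2: Coefficients of the group averages.*

**General $d$.** We may take $d$ large. The traces $\mathrm{tr}\,g^k$ then have the moments of independent Gaussians with variance $k$, and mean 1 for even $k$ and 0 for odd $k$ [16]. Write $\tau=t^2$, and $\mathbb E$ for the average. Since $D^{-r}=\exp(r\sum_kx_k/k)$, completing the square gives
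$$\mathbb E\left[D^{-r}\Phi(x_k)\right]=(1-\tau)^{-r(r+1)/2}\;\mathbb E\left[\Phi(x_k+r\tau^k)\right]. \tag{14}$$

Expand $De^{w}/(1-z)$ in $z$ and $\tau/D$. Each resulting term is a power $D^{-r}$ times a polynomial in $x_1$ and $\tau$. The factors with $k\ge2$ in (9) do not contain $x_1$. Through $\tau^5$, their shifted average is the product $B_{\rm e}B_\sigma$ of the even-$k$ and odd-$k$ parts,
$$\begin{aligned}
B_{\rm e}={}&1+\tfrac12\tau+\left(\tfrac{49}8+\tfrac r2\right)\tau^2+\left(\tfrac{387}{16}+\tfrac{11r}4\right)\tau^3+\left(\tfrac{23643}{128}+\tfrac{477r}{16}+\tfrac{11r^2}8\right)\tau^4\\
&+\left(\tfrac{282447}{256}+\tfrac{5805r}{32}+\tfrac{139r^2}{16}\right)\tau^5,\\
B_+={}&1+\left(\tfrac{37}6+\tfrac{2r}3\right)\tau^3+\left(\tfrac{109}{10}+\tfrac{4r}5\right)\tau^5,\\
B_-={}&1+\left(\tfrac32-\tfrac{2r}3\right)\tau^3+\left(\tfrac52-\tfrac{4r}5\right)\tau^5 .
\end{aligned}$$

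Let $A_j$ be the average of $De^w/(1-z)$ with each term weighted by $r^j$. Its coefficients, starting from $\tau^0$, are as follows.

| | $\sigma=+1$ | $\sigma=-1$ |
|---|---|---|
| $A_0$ | $1,\frac52,\frac{97}8,\frac{3175}{16},\frac{2017313}{384},\frac{235458327}{1280}$ | $1,\frac12,\frac98,\frac{73}{48},\frac{251}{128},\frac{9713}{3840}$ |
| $A_1$ | $-1,-\frac32,-\frac{145}8,-\frac{17171}{48}$ | $-1,-\frac32,-\frac{17}8,-\frac{131}{48}$ |
| $A_2$ | $2,5$ | $2,3$ |

Replacing $r^j$ by $A_j$ in $B_{\rm e}B_\sigma$, for $j=0,1,2$, gives the first two rows of table 2.

For the next two rows we also expand $e^Q$ in powers of the middle term of (10), and apply (14) in the same way. The powers $0,\dots,5$ contribute to the coefficient of $\tau^5$ as follows:
$$\begin{aligned}
\sigma=+1:&\quad \tfrac{4807669}{3840}+\tfrac{3634105}{768}+\tfrac{327667}{128}+\tfrac{95237}{384}+\tfrac{3965}{768}+\tfrac{27}{1280}=8797,\\
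\sigma=-1:&\quad \tfrac{10780609}{3840}+\tfrac{1821641}{768}+\tfrac{197807}{128}+\tfrac{72653}{384}+\tfrac{3865}{768}+\tfrac{27}{1280}=6919 .
\end{aligned}$$

**Schouten relations.** A Schur function has $O(d)$ average one if its diagram has at most $d$ rows, all of even length. Otherwise its average is zero. At order $t^{10}$, passing to $O(4)$ therefore removes only the diagram $(2^5)$.

This diagram needs ten Lorentz indices, so we drop the explicit $t^2$ of the scalar letters. We then substitute $\mathrm{tr}\,g^k\to-(q^k+q^{-k})$, which transposes diagrams of even size. The transposed diagram $(5,5)$ is selected by the $SU(2)$ average over $q$.

The coefficient of $t^{10}$ is a polynomial $\Pi(X)$ of degree five in $X=(q+q^{-1})^2$. The $SU(2)$ moments of $X$ are $1,1,2,5,14,42$. The average of $\Pi$ is therefore
$$\tfrac16\Pi(3)+\tfrac12\Pi(1)+\tfrac13\Pi(0)+[X^5]\Pi . \tag{15}$$
Each of these four values follows by expanding a series in $t$ alone. They are listed in table 3. The number of Schouten relations is $(6261+105+349+569)/4=1821$.

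**The anomalous sector.** On the component $\det g=-1$, the eigenvalues of $g$ are $q,q^{-1},1,-1$. The measure for $q$ is that of $SU(2)$ [9], so (15) applies again.

| | Integrand | $\Pi(3)$ | $\Pi(1)$ | $\Pi(0)$ | $[X^5]\Pi$ | Average |
|---|---|---|---|---|---|---|
| Schouten | $DZ_+$ | 35331 | 209 | 300 | 168 | 6261 |
| | $DZ_-$ | $-9$ | 5 | 300 | 4 | 105 |
| | $DZ_+^C$ | 3 | 61 | 984 | $-10$ | 349 |
| | $DZ_-^C$ | 951 | 81 | 984 | 42 | 569 |
| $\det g=-1$ | $DZ_+$ | 94979 | 1849 | 92 | 155 | 16940 |
| | $DZ_-$ | 4065 | 39 | 0 | 27 | 724 |
| | $DZ_+^C$ | 49243 | 777 | 40 | 101 | 8710 |
| | $DZ_-^C$ | 17589 | 227 | 0 | 49 | 3094 |

*Table 3: The values entering (15) at order $t^{10}$.*

The average weighted with $\det g$ equals the $O(4)$ average minus the average over this component. Thus
$$N_{10}^+=\tfrac14(183072+938+8448+6350)=49702,$$
$$N_{10}^-=\tfrac14(166132-214-262-3256)=40600 .$$

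## B Contact terms at order $p^{10}$

By section 3.4 it suffices to count vertices. For each field content we pair the Lorentz structures with the flavour tensors, as representations of the permutations of the legs. Irreducible representations are denoted by partitions. In class names, $F$ stands for either field strength, $\chi$ for $\chi$ or $\chi^\dagger$, and $\nabla$ for a derivative.

**Lorentz structures.** Consider a permutation with cycle lengths $k_i$ on the $F$ legs and $l_j$ on the $\chi$ legs. For general $d$, its trace is generated by $\mathbb E[D\prod_i\phi_{k_i}\prod_jD_{l_j}^{-1}]$, where $t$ counts Lorentz indices. Using (14), we find
$$\begin{aligned}
F^2\nabla^6&:\ [2], & F^3\nabla^4&:\ [3]+5[21]+4[1^3],\\
F^4\nabla^2&:\ 7[4]+9[31]+11[22]+6[211]+4[1^4],\quad & F^5&:\ 3[311]+[21^3].
\end{aligned}$$

The classes with $\chi$ are as follows.

* $\chi^2\nabla^6$ has one structure.
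* $\chi^2F\nabla^4$ has three, of which two are odd under exchange of the $\chi$ legs.
* $\chi^2F^2\nabla^2$ has ten. Exchanging the $\chi$ legs, the $F$ legs, or both has trace 2, 4, or 4.
* $\chi^2F^3$ has one, which is antisymmetric in the $F$ legs.
* $\chi^4\nabla^2$ has the six structures $p_i\cdot p_j$.

A $5\times5$ minor needs ten indices, so only the pure $F$ classes change in four dimensions. With $k$ legs, each of the $k-1$ momenta can occur at most twice in a minor, and each polarisation once. Hence $k\ge4$.

For $k=4$, the minors have rows $(p_1,p_2,p_3,e_a,e_b)$ and columns $(p_1,p_2,p_3,e_c,e_d)$. They are gauge invariant and span one copy of $[22]$. For $k=5$, we need the diagram $(2^5)$ in $(\Lambda^2V)^{\otimes5}$. By transposition, its multiplicity space is that of the singlets in five $SU(2)$ triplets, namely $[311]$. Four dimensions thus remove one $[22]$ and one $[311]$.

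**Flavour tensors without $\chi$.** The $CP$-even tensors for two and three $F_L$ are $[2]$ and $[1^3]$. For four and five $F_L$ they are:

| | General $N_f$ | $N_f=3$ | $N_f=2$ |
|---|---|---|---|
| $F_L^4$ | $2[4]+2[22]$ | $[4]+2[22]$ | $[4]+[22]$ |
| $F_L^5$ | $3[311]+[21^3]$ | $2[311]+[21^3]$ | $[311]$ |

The first column follows from the single and double traces. The other two are quotients of it and are fixed by their dimensions. For $SU(2)$ there are 3 and 6 singlets, all even. For $SU(3)$ there are 8 and 32 singlets. Conjugation has trace 2 and 0 on them, by the twisted character in table 3 of [8], so 5 and 16 are even.

For every $N_f$, the mixed terms $\langle F_LF_L\rangle\langle F_RF_R\rangle$ add $[4]+[22]$. The terms $\langle F_LF_L\rangle\langle F_RF_RF_R\rangle$, with their parity partners, add $[311]+[21^3]$.

**Flavour tensors with $\chi$.** For general $N_f$, the classes $\chi^2\nabla^6$ and $\chi^2F\nabla^4$ give 1 and 2 terms. In the other classes the tensors contribute as follows.

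* In $\chi^2F^2\nabla^2$, the tensors $\langle\chi\chi^\dagger F_RF_R\rangle$, $\langle\chi F_L\chi^\dagger F_R\rangle$ and $\langle\chi\chi^\dagger\rangle\langle F_RF_R\rangle$ give 7, 5 and 5 terms.
* In $\chi^2F^3$, each of $\langle\chi\chi^\dagger F_R^3\rangle$, $\langle\chi F_L\chi^\dagger F_R^2\rangle$ and $\langle\chi\chi^\dagger\rangle\langle F_R^3\rangle$ gives one.
* In $\chi^4\nabla^2$, the single trace gives 2 and the double trace gives 3.

For $N_f=3$, the only Cayley-Hamilton relation in these classes is symmetric in three $F$ legs, so it removes nothing. There are six extra terms containing $\epsilon\epsilon\chi\chi\chi$.

* The two graphs with two edges on three vertices give two terms in $\chi^3\nabla^4$.
* In $\chi^3F\nabla^2$, the flavour tensor $[21]$ pairs once with the Lorentz structures $[21]+[1^3]$.
* In $\chi^3F^2$, there is one term with $F_L^2+F_R^2$ and one with $F_LF_R$.
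* The last term is $(\det\chi+\det\chi^\dagger)\langle\chi\chi^\dagger\rangle$.

For $N_f=2$, $\chi$ consists of two real vectors $S=(s^0,p^i)$ and $T=(p^0,-s^i)$ of the chiral group $SO(4)$. The field strengths form one antisymmetric matrix $F$. Invariance under $C$ and $P$ amounts to $O(4)$ invariance with an even number of $T$'s. At most four flavour contractions occur, so there are no flavour relations.

Each of $SS$ and $TT$ then gives $1$, $2$, $7+5$ and $2$ terms in the four quadratic classes. In $\chi^4\nabla^2$, the tensors $(S\cdot S)^2$, $(T\cdot T)^2$, $(S\cdot S)(T\cdot T)$ and $(S\cdot T)^2$ give 2, 2, 3 and 4 terms.

| Class | General $N_f$ and $d$ | General $N_f$, $d=4$ | $N_f=3$, $d=4$ | $N_f=2$, $d=4$ |
|---|---|---|---|---|
| $F^2\nabla^6$ | 1 | 1 | 1 | 1 |
| $F^3\nabla^4$ | 4 | 4 | 4 | 4 |
| $F^4\nabla^2$ | 54 | 51 | 44 | 34 |
| $F^5$ | 14 | 10 | 8 | 5 |
| $\chi^2\nabla^6$ | 1 | 1 | 1 | 2 |
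| $\chi^2F\nabla^4$ | 2 | 2 | 2 | 4 |
| $\chi^2F^2\nabla^2$ | 17 | 17 | 17 | 24 |
| $\chi^2F^3$ | 3 | 3 | 3 | 4 |
| $\chi^4\nabla^2$ | 5 | 5 | 5 | 11 |
| $\epsilon\epsilon\chi\chi\chi$ | – | – | 6 | – |
| Total | 101 | 94 | 91 | 89 |

*Table 4: Nonanomalous contact terms at order $p^{10}$.*

As a check, the single traces of $F_L$ alone contribute $1+4+18+6=29$ to the first column. This agrees with table 3 of [10].
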